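# Isotropic Ring Waves and Solitons in a Square Lattice of Acoustic Waveguides with Loop Junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when a square lattice of acoustic waveguides can carry ring-shaped pulses that stay circular. If the waveguides meet in crosses, no symmetric loading with Helmholtz resonators removes the anisotropy: the phase velocity varies with direction by a fraction $(qd)^2/48$ at leading order, where $q$ is the wavenumber and $d$ the period. We construct a planar network of equal-section tubes and identical resonators in which this fraction is $(qd)^6/387072$, the smallest value possible for a square-symmetric four-port cell. We then prove that a cylindrical Korteweg–de Vries (cKdV) equation describes nonlinear rings of amplitude $\varepsilon^2$ in any square-symmetric network, with a uniform error $O(\varepsilon^4)$ over distances $O(\varepsilon^{-3})$. Pulses of nonzero area, such as ring solitons, are included. In the new network these rings are radially symmetric to that accuracy, whereas with cross junctions they lose their symmetry at leading order.

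## I. INTRODUCTION

Side branches give an air-filled waveguide the dispersion needed to balance nonlinear steepening. Tubes loaded with Helmholtz resonators (HRs) therefore support solitary waves, which are described at long wavelengths by the Korteweg–de Vries (KdV) equation [1,2].

Ioannou Sougleridis *et al.* [3] extended this idea to a square lattice of waveguides with an HR at each junction. They argued that the HRs suppress the lattice anisotropy, derived an isotropic cKdV equation, and found good agreement with simulations of linear rings and ring solitons. The same authors later treated the lattice without HRs [4], and obtained a cKdV equation with an angle-dependent dispersion coefficient, as occurs in electrical lattices [5]. Both reductions are formal. In Ref. [3] the anisotropic term is neglected in comparison with the dispersion due to the HRs, although the two are of the same order in the wavenumber.

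Directional dispersion is also a classical problem in numerical acoustics. Its leading term is absent in triangular waveguide meshes [6], and can be cancelled in square meshes by adding diagonal connections [7,8]. Babuška and co-workers [9,10] optimized the nine-point Helmholtz stencil by choosing its coefficients freely at each frequency, and reached a sixth-order phase error. A physical network has much less freedom, since one passive structure must serve all frequencies.

Error bounds for long-wave models are known for linear waves in periodic media [11], for a one-dimensional periodic Boussinesq model [12], and for nearly plane waves in a square mass–spring lattice [13]. For the cKdV equation, the closest result is that of Hornick, Pelinovsky and Schneider [14]. It concerns radial solutions of a homogeneous Boussinesq equation, evolved in the radius, and requires pulses of zero mean. This excludes the $\mathrm{sech}^2$ pulses of Ref. [3].

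In this work we replace each cross by a small square loop of tubes. With suitable dimensions and HRs, this cancels the anisotropy at two successive orders and minimizes it at the third. The limiting constant is that of the optimal stencil of Refs. [9,10]; what is new is that a fixed, planar, passive network attains it. We also prove the cKdV approximation directly from the nonlinear network equations, with no assumption of radial symmetry or zero mean. This justifies the equation of Ref. [4] while its solutions remain smooth, and corrects that of Ref. [3].

The paper is organized as follows. In Sec. II we present the model, determine the smallest possible anisotropy, construct the optimal network, and obtain the cKdV equation. In Sec. III we treat linear and nonlinear rings, and in Sec. IV we summarize. The transfer matrix calculation and the proof of the error bound are given in the Appendices. All results are analytical.

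## II. THE MODEL AND ITS ANALYTICAL CONSIDERATION

### A. Acoustic network and dispersion relation

We consider a connected periodic network with the full symmetry of the square lattice, and with finitely many tubes and HRs per cell. Lengths, velocities and pressures are measured in units of $d$, $c_0$ and $\rho_0c_0^2$, where $c_0$ and $\rho_0$ are the sound speed and density of air.

We use the lossless, monomodal, quadratic model of Refs. [3,4]. Write the pressure as $p=\phi_t$ and the velocity as $-\phi_s$, where $s$ is the arclength. In each tube,

$$
\partial_t\left(\phi_t-\beta_0\phi_t^2\right)=\phi_{ss}, \tag{1}
$$

with $\beta_0=1.2$ for air. At a junction, $\phi$ is continuous and

$$
\sum S\,\phi_s=\frac{\phi-\psi}{L_H}=V_H\psi_{tt}. \tag{2}
$$

The sum runs over the tubes leaving the junction, and $S$ denotes their cross-sections. Here $\psi_t$ is the pressure in the HR cavity, $V_H$ is the cavity volume, and $L_H$ is the neck inductance. The resonance frequency is $\omega_0=(L_HV_H)^{-1/2}$. If there is no HR, the sum vanishes. We denote by $\kappa$ the ratio of cavity volume to tube volume in a cell.

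For a Bloch wavevector $\mathbf q=q(\cos\theta,\sin\theta)$, the acoustic branch has the form

$$
\omega=cq-\alpha(\theta)q^3+O(q^5). \tag{3}
$$

For the network of Ref. [3], the exact relation is

$$
\cos q_x+\cos q_y=2\cos\omega-\frac{\kappa\,\omega\sin\omega}{1-\omega^2/\omega_0^2}.
$$

Expanding it gives $c^2=1/[2(1+\kappa)]$ and

$$
\frac{\alpha(\theta)}{c}=\frac{1+\cos4\theta}{96}+\frac{\kappa^2}{48(1+\kappa)^2}+\frac{\kappa}{4(1+\kappa)^2\omega_0^2}. \tag{4}
$$

The HRs thus add isotropic terms to $\alpha/c$ and leave the angular term unchanged. For the dimensions used in Ref. [3], $\kappa\approx0.61$ and $\omega_0^{-2}\approx1.53$, so $\alpha$ is about 22% larger along the axes than along the diagonals.

### B. Electroacoustic analogue and optimal isotropy

Consider a *four-port cell*, that is, a connected cell joined to each neighbor by one tube through the midpoint of their common side. Its interior is otherwise arbitrary. For linear waves of frequency $\omega$, let $j$ be the flux entering a port.

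By symmetry, the cell is described by three real ratios $\phi/j$ at the ports E, N, W, S. These are $Z_0$ for the monopole pattern $(1,1,1,1)$, $Z_1$ for the dipole $(1,0,-1,0)$, and $Z_2$ for the quadrupole $(1,-1,1,-1)$. The only zero-frequency mode of the closed cell is the constant, which couples to the monopole alone. Hence $Z_0$ has a simple pole at $\omega^2=0$, while $Z_1$ and $Z_2$ are analytic and positive there. We can therefore write

$$
g=-\frac{Z_1}{Z_0},\qquad \nu=\frac{Z_2}{Z_1}=\nu_0+\nu_1g+\nu_2g^2+\cdots, \tag{5}
$$

where $g\propto\omega^2$ at low frequency.

Let $J_x=j_E+j_W$. The Bloch conditions $\phi_E=e^{iq_x}\phi_W$ and $j_E=-e^{iq_x}j_W$, together with $\phi_E-\phi_W=Z_1(j_E-j_W)$, give

$$
\phi_E+\phi_W=-Z_1\cot^2(q_x/2)\,J_x,
$$

and similarly along $y$. The monopole and quadrupole relations then read

$$
\begin{aligned}
&\left[\cot^2(q_x/2)-g^{-1}\right]J_x+\left[\cot^2(q_y/2)-g^{-1}\right]J_y=0,\\
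&\left[\cot^2(q_x/2)+\nu\right]J_x=\left[\cot^2(q_y/2)+\nu\right]J_y .
\end{aligned}
$$

Eliminating the fluxes, we obtain the exact dispersion relation

$$
f\!\left(\frac{q_x}{2}\right)+f\!\left(\frac{q_y}{2}\right)=\frac{2g}{1+\nu g},\qquad f(z)=\frac{1}{\cot^2z+\nu}. \tag{6}
$$

The family of isofrequency contours thus depends on the cell only through $\nu$. On the diagonal, Eq. (6) reduces to $\tan^2(q/\sqrt8)=g$.

Set $z=q/2$ and $n=\nu-2/3$. From $\cot^2z=z^{-2}-2/3+z^2/15+2z^4/189+\cdots$, we find

$$
f=z^2-nz^4+f_3z^6+f_4z^8+O(z^{10}),
$$

with $f_3=n^2-1/15$ and $f_4=-n^3+2n/15-2/189$. The angular part of the left side of Eq. (6) is then $A_4\cos4\theta+A_8\cos8\theta+O(z^{10})$, where

$$
A_4=-\frac{nz^4}{4}+\frac{3f_3z^6}{8}+\frac{7f_4z^8}{16},\qquad A_8=\frac{f_4z^8}{64}.
$$

Let $\bar\omega(q)$ solve the angular average of Eq. (6), and write $\omega=\bar\omega\,[1+\delta(q,\theta)]$. To leading order, the left side is $z^2$ and the right side is proportional to $\omega^2$. The implicit function theorem gives

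$$
\delta=\frac{A_4\cos4\theta+A_8\cos8\theta}{2z^2}\left[1+O(z^2)\right]+O(z^8).
$$

If $\nu_0=2/3$, then $\delta=O(z^4)$, and the diagonal relation yields $g=z^2/2+z^4/6+O(z^6)$ at $\omega=\bar\omega$. Substituting Eq. (5), we arrive at three cases:

$$
\delta=-\frac{\nu_0-2/3}{32}\,q^2\cos4\theta+O(q^4)\qquad\text{in general}, \tag{7a}
$$

$$
\delta=-\frac{\nu_1+1/5}{256}\,q^4\cos4\theta+O(q^6)\qquad\text{if }\nu_0=\tfrac23, \tag{7b}
$$

$$
\delta=-\left[\frac{\nu_2-8/135}{2048}\cos4\theta+\frac{\cos8\theta}{774144}\right]q^6+O(q^8)\qquad\text{if }\nu_0=\tfrac23,\ \nu_1=-\tfrac15. \tag{7c}
$$

We measure the anisotropy by $\Delta(q)=\max_\theta\delta-\min_\theta\delta$. Equations (7) have two consequences.

First, suppose that the four arms meet at a single point. The potential vanishes at that point for both the dipole and the quadrupole, so each driven arm sees the same termination. Hence $\nu\equiv1$, whatever loads are placed on the arms or at the junction. *Every symmetrically loaded lattice of crosses has $\Delta=q^2/48+O(q^4)$.*

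Second, the $\cos8\theta$ term in Eq. (7c) does not depend on the design. Comparing $\theta=0,\pi/8,\pi/4$ shows that $B_4\cos4\theta+B_8\cos8\theta$ varies by at least $|B_4|+2|B_8|$. Therefore, *every four-port cell satisfies*

$$
\liminf_{q\to0}\frac{\Delta(q)}{q^6}\ \ge\ \frac1{387072}, \tag{8}
$$

*with equality exactly when $\nu_0=2/3$, $\nu_1=-1/5$ and $\nu_2=8/135$.* Once its denominators are cleared, Eq. (6) has the form of a nine-point dispersion relation. This explains why the constant agrees with Refs. [9,10].

We now realize these three conditions. Replace each cross by a square loop of side $a$, with its corners on the lattice axes. Join the facing corners of neighboring loops by straight links of length $2\ell$, so that $\sqrt2a+2\ell=1$. All tubes have the same cross-section $S$, and one HR is attached at the midpoint of each link.

At zero frequency, $SZ_1=\ell+a/2$ and $SZ_2=\ell+a/4$. Thus

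$$
\nu_0=\frac{4\ell+a}{4\ell+2a},
$$

which equals $2/3$ when $a=4\ell$. For this geometry, write $V_H=2KS\ell$ and $\omega_0^{-2}=W\ell^2$. In Appendix A we show that

$$
\nu_1=-\frac{23+6K}{27(5+K)},\qquad \nu_2\big|_{K=20/3}=\frac{3638-20W}{55125}. \tag{9}
$$

The remaining conditions give $K=20/3$ and $W=557/30$, both positive. Hence *the bound (8) is attained by the network with*

$$
a=4\ell,\qquad V_H=\frac{40}{3}S\ell,\qquad \omega_0^2=\frac{30}{557\,\ell^2}. \tag{10}
$$

This network has $\kappa=4/3$, $c=(\sqrt{280}\,\ell)^{-1}\approx0.458$, and a positive, direction-independent dispersion coefficient $\alpha=53c/1960$. A resonance at 441 Hz, as in Ref. [3], corresponds to $d\approx22$ cm.

The three conditions play separate roles. The first alone makes $\alpha$ isotropic, for any HRs. The first two give $\Delta=O(q^6)$ for any $\omega_0$, so the resonance frequency can still be used to adjust the soliton width. A 1% error in $a/\ell$ gives $|\nu_0-2/3|\approx1/900$, which leaves the $q^2$ anisotropy about 300 times smaller than for crosses.

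### C. Continuum approximation – cKdV equation

We now return to a general square-symmetric network, not necessarily a four-port one. We label its points by harmonic coordinates $\mathbf x$ [15]. These are affine along each tube, satisfy $\sum S\,d\mathbf x/ds=0$ at each junction, and differ from the true positions by a periodic function. Chosen to respect the symmetry, they equal the true positions at the ports of a four-port cell, and everywhere in the lattices of Refs. [3,4]. From now on, $(r,\theta)$ are the polar coordinates of $\mathbf x$.

A two-scale expansion (Appendix B) shows that the slowly varying potential $U(\mathbf x,t)$ obeys

$$
U_{tt}-c^2\nabla^2U+\mathcal D_4U-\frac{\beta_0}{1+\kappa}\,\partial_t\left(U_t^2\right)+\cdots=0 . \tag{11}
$$

Here $\mathcal D_4$ is a homogeneous fourth-order operator in space and time, whose symbol at $\omega=cq$ is $-2c\,\alpha(\theta)q^4$.

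We introduce a small parameter $\varepsilon$ and the variables

$$
\xi=\varepsilon(r-ct),\qquad T=\varepsilon^3t,
$$

and set $U=\varepsilon F(\xi,T,\theta)$. The leading pressure is then $\varepsilon^2P$, with $P=-cF_\xi$. At order $\varepsilon^5$, Eq. (11) gives

$$
P_T+\beta PP_\xi+\alpha(\theta)P_{\xi\xi\xi}+\frac{P}{2T}=0,\qquad \beta=\frac{\beta_0c}{1+\kappa}. \tag{12}
$$

This is the cKdV equation, with $\theta$ as a parameter. For four-port cells, Eq. (7a) shows that

$$
\alpha(\theta)=\bar\alpha+\frac{c}{32}\left(\nu_0-\frac23\right)\cos4\theta, \tag{13}
$$

where $\bar\alpha$ is constant. Equation (12) is therefore isotropic if and only if $\nu_0=2/3$.

## III. LINEAR AND NONLINEAR WAVES

### A. Linear ring-shaped waves

We first determine how long a linear ring stays circular. Normalize the acoustic Bloch waves at one port. At that port and all its lattice translates, a radially symmetric packet has the complex pressure

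$$
p(\mathbf x,t)=\int\hat p(q/\varepsilon)\,e^{i(\mathbf q\cdot\mathbf x-\omega t)}\,d^2q ,
$$

where $\hat p(Q)$ is smooth and has compact support in $Q>0$. This formula also interpolates the field to the whole plane.

Let $\mathcal A(t)$ be the $L^2$ distance between $p$ and its angular average, divided by the norm of $p$. Rotations commute with the Fourier transform, so Plancherel's identity gives

$$
\mathcal A^2(t)=1-\left\langle\left|\frac1{2\pi}\int_0^{2\pi}e^{-i\bar\omega t\,\delta(\varepsilon Q,\theta)}\,d\theta\right|^2\right\rangle .
$$

The brackets denote the average over $Q$ with weight $Q|\hat p(Q)|^2$.

Suppose that the leading term of $\delta$ is a single angular harmonic of amplitude $\sigma q^m$. Then, for fixed $\tau$,

$$
\lim_{\varepsilon\to0}\mathcal A^2(\tau t_*)=1-\left\langle J_0^2\!\left(\tau Q^{m+1}\right)\right\rangle,\qquad t_*=\frac{1}{\sigma c\,\varepsilon^{m+1}},
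$$

where $J_0$ is the Bessel function. The ring thus loses its symmetry over the distance

$$
ct_*=\begin{cases}96\,\varepsilon^{-3}&\text{for crosses, with or without HRs},\\[2pt] 774144\,\varepsilon^{-7}&\text{for the network (10)}.\end{cases} \tag{14}
$$

For $\varepsilon=1/2$, these asymptotic expressions give 768 cells and about $10^8$ cells, respectively. By Eq. (7c), no four-port cell can improve the exponent 7.

### B. Ring solitons

We now turn to the nonlinear problem. Call a function of $(\xi,T,\theta)$ *localized* if it is smooth and periodic in $\theta$, and if it and all its derivatives decay faster than any power of $|\xi|$, locally uniformly in $T$ and $\theta$. In Appendix B we prove the following result.

*Consider any network of Sec. II A. Let $P$ be a localized solution of Eq. (12) on an open interval containing $[T_0,T_1]$, with $T_0>0$. There are constants $C,\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, Eqs. (1) and (2) have a classical, finite-energy solution on $T_0\le\varepsilon^3t\le T_1$ satisfying*

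$$
\left|\,p-\varepsilon^2P\big(\varepsilon(r-ct),\,\varepsilon^3t,\,\theta\big)\right|\le C\varepsilon^4 \tag{15}
$$

*at every point of the network and throughout this time interval.*

If true positions are used in place of harmonic coordinates, the bound is $C\varepsilon^3$. Every localized profile at $T_0$ generates a suitable $P$ near $T_0$. If $\alpha(\theta)>0$ for all $\theta$, as in the network (10) and that of Ref. [3], this solution exists for all $T>0$. Then $T_1$ can be any fixed number.

The result covers the ring soliton

$$
P(\xi,T_0)=A\,\mathrm{sech}^2\!\left[\left(\frac{\beta A}{12\alpha}\right)^{1/2}\xi\right]. \tag{16}
$$

This pulse has nonzero area, so it leaves a nonzero potential behind it. In the proof, that potential is continued into the disc $r<ct$ as a solution of the linear wave equation. Its pressure is $O(\varepsilon^4)$, but it must be included to control the error.

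For the network (10), and more generally whenever $\nu_0=2/3$, a profile that is independent of $\theta$ at $T_0$ remains so. *The nonlinear ring is then radially symmetric up to an error $O(\varepsilon^4)$ over the whole interval.*

The converse also holds. For a nonzero, localized, $\theta$-independent initial profile, Eqs. (12) and (13) give

$$
\partial_T\left[P|_{\theta=0}-P|_{\theta=\pi/4}\right]_{T=T_0}=-\frac{c}{16}\left(\nu_0-\frac23\right)P_{\xi\xi\xi}(\xi,T_0).
$$

If $\nu_0\ne2/3$, the right side does not vanish identically. By Eq. (15), at any fixed $T$ slightly larger than $T_0$, the pressure profiles on the axis and on the diagonal differ by an amount of order $\varepsilon^2$. This is the order of the wave itself. In particular, *in a lattice of crosses, the asymmetry of these rings cannot be removed by reducing their amplitude.* Equation (4) shows why the simulations of Ref. [3] can still look nearly circular: the HRs make the angular part a modest fraction of $\alpha$.

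## IV. CONCLUSIONS

We have shown that the long-wave anisotropy of a square-symmetric four-port network is governed by the ratio of its quadrupole and dipole impedances. This ratio equals one for any loaded cross, so resonators alone cannot make the cKdV equation isotropic. Loop junctions can. With the dimensions (10), the anisotropy falls from second to sixth order and attains the smallest possible coefficient.

We have also proved that the cKdV equation describes solutions of the nonlinear network equations on its full propagation scale, including pulses of nonzero area. Together, these results establish radially symmetric nonlinear ring waves in a square lattice, with a controlled error.

The analysis assumes lossless, narrow tubes and pointlike junctions, and the optimality statement concerns four-port cells. The sixth-order isotropy is a linear property; for nonlinear rings we prove a relative accuracy $O(\varepsilon^2)$. The solutions in Eq. (15) start from prepared initial data, and we have not analyzed their generation by a driven boundary. Natural next steps are to include losses and junction end corrections, to test the design experimentally, and to study cells with more ports.

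## APPENDIX A: TRANSFER MATRIX METHOD

Take $a=4\ell$, and let $k=\omega\ell$ and $\lambda=k^2$. We measure $Z_m$ in units of $\ell/S$ and set $Y_m=1/Z_m$.

In pattern $m=0,1,2$, the flux entering the loop at a corner of potential $\phi$ is

$$
\frac{2k\left[\cos4k-\cos(m\pi/2)\right]}{\sin4k}\,\phi .
$$

The values of $kZ_m$ for the loop alone are therefore

$$
\zeta_0=-\tfrac12\cot2k,\qquad \zeta_1=\tfrac12\tan4k,\qquad \zeta_2=\tfrac12\tan2k .
$$

We transfer these along the half-link and add half of the HR, which is shared by two cells. This gives

$$
Y_m=k\,\frac{1-\zeta_m\tan k}{\zeta_m+\tan k}-\frac{K\lambda}{1-W\lambda}.
$$

Up to $O(\lambda^3)$,

$$
\begin{aligned}
Y_0&=-(5+K)\lambda-\left(\tfrac{77}{3}+KW\right)\lambda^2,\\
Y_1&=\tfrac13-\left(\tfrac{17}{9}+K\right)\lambda-\left(\tfrac{601}{135}+KW\right)\lambda^2,\\
Y_2&=\tfrac12-\left(\tfrac{11}{12}+K\right)\lambda-\left(\tfrac{229}{360}+KW\right)\lambda^2 .
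\end{aligned}
$$

Hence

$$
\nu=\frac{Y_1}{Y_2}=\frac23-\frac{23+6K}{9}\lambda+\cdots,\qquad g=-\frac{Y_0}{Y_1}=3(5+K)\lambda+\cdots,
$$

which gives $\nu_1$ in Eq. (9). For $K=20/3$, the next order is

$$
\nu=\frac23-7\lambda-\frac{1028+40W}{9}\lambda^2,\qquad g=35\lambda+\left(\frac{2926}{3}+20W\right)\lambda^2 .
$$

Thus $\nu-2/3+g/5=(3638-20W)\lambda^2/45+O(\lambda^3)$. Dividing by $g^2\simeq1225\lambda^2$ gives $\nu_2$.

Finally, on the diagonal $q^2/8=g-2g^2/3+O(g^3)$, so that

$$
q^2=280\lambda\left[1+\left(\frac{68}{15}+\frac{4W}{7}\right)\lambda+\cdots\right].
$$

It follows that $c=(\sqrt{280}\,\ell)^{-1}$ and $\alpha=c\,(34/15+2W/7)/280$. For $W=557/30$, this is $\alpha=53c/1960$.

## APPENDIX B: PROOF OF THE ERROR BOUND

We build an approximate solution by a two-scale expansion [16], and control the error by an energy estimate, following the general strategy of Refs. [12,14].

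Write $u=(\phi,\psi)$, and assign to each cavity the coordinate $\mathbf x$ of its junction. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the $L^2$ product and norm with weight $S\,ds$ on tubes and $V_H$ on cavities. Define $\mathcal Lu=-\phi_{ss}$ on tubes and $\mathcal Lu=\omega_0^2(\psi-\phi)$ on cavities. With continuity and the first equality in Eq. (2) as junction conditions, $\mathcal L$ is self-adjoint, with quadratic form

$$
\mathcal Q(u)=\sum S\int\phi_s^2\,ds+\sum\frac{(\phi-\psi)^2}{L_H}.
$$

The network equations become

$$
\mathcal N[u]\equiv\partial_t\left(u_t-bu_t^2\right)+\mathcal Lu=0,
$$

where $b=\beta_0$ on tubes and $b=0$ on cavities.

### 1. Effective equation

Let $U(\mathbf x,t)$ be smooth. A product of $m$ derivatives of $U$, of total order $N$, is said to have *weight* $m+N$.

We seek $u=u_1+u_2+\cdots$, with $u_1=U$. For $k\ge2$, $u_k$ is a finite sum of monomials of weight $k$, whose coefficients are periodic functions on the network. Put $\mathbf e=d\mathbf x/ds$ on tubes and $\mathbf e=0$ on cavities. The arclength derivative acts as $\partial_s+\mathbf e\cdot\nabla$, where $\partial_s$ now acts only on the coefficients. At weight $k$ we solve

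$$
\mathcal Lu_k=2\,\mathbf e\cdot\nabla\partial_su_{k-1}+\left[(\mathbf e\cdot\nabla)^2-\partial_t^2\right]u_{k-2}+b\,\partial_t\!\!\sum_{i+j=k-3}\!\!\partial_tu_i\,\partial_tu_j+\mathcal E_k, \tag{B1}
$$

with $u_k=(\phi_k,\psi_k)$ continuous at the junctions and

$$
\sum S\,\partial_s\phi_k-\frac{\phi_k-\psi_k}{L_H}=-\sum S\,\mathbf e\cdot\nabla\phi_{k-1}.
$$

Here $\mathcal L$ acts on the coefficients, $u_0=0$, and $\mathcal E_k$ has constant coefficients. The periodic kernel of $\mathcal L$ consists of the constants. By the Fredholm alternative, exactly one $\mathcal E_k$ makes this problem solvable. We fix $u_k$ by requiring zero cell mean.

Since $\mathbf x$ is harmonic, $u_2=0$ and $\mathcal E_2=0$. The cell mean of $\mathbf e\otimes\mathbf e$ is a scalar matrix by square symmetry, so $\mathcal E_3=U_{tt}-c^2\nabla^2U$. The nonlinearity first enters at $k=5$, through the cell mean $\beta_0/(1+\kappa)$ of $b$. Thus $\mathcal E_5$ consists of the last two terms displayed in Eq. (11).

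The recursion has a unique solution, so it respects the symmetries of the equations. Spatial inversion forces each monomial in $\mathcal E_k$ to contain an even number of space derivatives. The symmetry $u(t)\to-u(-t)$ forces the number of factors plus the number of time derivatives to be odd. Hence $\mathcal E_k=0$ for even $k$.

We stop at $k=8$. The remaining junction defect, $\sum S\,\mathbf e\cdot\nabla\phi_8$, has weight 9. We cancel it with a term $u_9$ of that weight, which vanishes at all junctions and cavities and has the required slopes at the tube ends. Then $u_a=u_1+\cdots+u_9$ satisfies the junction conditions exactly, and

$$
\mathcal N[u_a]=\mathcal E_3+\mathcal E_5+\mathcal E_7+(\text{finitely many terms of weight}\ge9). \tag{B2}
$$

To identify the linear coefficients, take $U=e^{i(\mathbf q\cdot\mathbf x-\omega t)}$ with $\omega$ on the acoustic branch. Project the linear part of Eq. (B2) onto the exact Bloch wave over one cell. The left side vanishes by self-adjointness, and the Bloch wave tends to a constant as $q\to0$. Therefore

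$$
-\omega^2+c^2q^2+\widehat{\mathcal D}_4(\omega,\mathbf q)=O(q^6).
$$

This proves Eq. (3), and shows that the symbol of $\mathcal D_4$ at $\omega=cq$ is $-2c\alpha(\theta)q^4$.

### 2. The ring and the interior wave

Fix $T_-\in(0,T_0)$ within the interval of existence of $P$, and work on $[T_-,T_1]$. Set $\mathbf X=\varepsilon^3\mathbf x$ and $R=|\mathbf X|=cT+\varepsilon^2\xi$. We need two auxiliary facts.

*(i) For any smooth $M(T,\theta)$, there is a smooth $\Phi(\mathbf X,T)$, compactly supported in $\mathbf X$, such that $\Phi_{TT}=c^2\nabla_{\mathbf X}^2\Phi$ for $R\le cT$ and $\Phi=M$ on $R=cT$.*

In the variables $\eta=cT-R$, $T$ and $\theta$, the wave operator is

$$
2c\,\partial_\eta\partial_T+\frac{c^2}{R}\partial_\eta+\partial_T^2-\frac{c^2}{R^2}\partial_\theta^2 .
$$

It contains no $\partial_\eta^2$ term. Starting from $M$, the Taylor coefficients of $\Phi$ in $\eta$ can therefore be found successively from linear ordinary differential equations in $T$. Borel's lemma gives a smooth function with these coefficients, supported near the cone $R=cT$. Its residual vanishes to infinite order on the cone, and so remains smooth when replaced by zero for $R>cT$. Subtract the solution of the wave equation with this source and zero data at $T_-$. By finite propagation speed, that solution vanishes for $R\ge cT$, which proves (i).

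*(ii) For any localized $\mathcal S$, the equation*

$$
\partial_TP_1+\beta\,\partial_\xi(PP_1)+\alpha(\theta)\,\partial_\xi^3P_1+\frac{P_1}{2T}=\mathcal S \tag{B3}
$$

*has a localized solution with zero data at $T_-$.*

The operator $\partial_\xi^3$ is skew, and all derivatives of $P$ are bounded. The usual energy estimates therefore give a solution in every $H^k(\mathbb R)$, uniformly in $\theta$. The functions $\xi^i\partial_\theta^jP_1$ obey the same equation, with additional sources involving smaller $i$ or $j$. Induction proves (ii).

Now choose a smooth step $\Theta(\xi)$, equal to 1 for $\xi\le-1$ and to 0 for $\xi\ge0$. Choose also a smooth cutoff $\chi(R)$, equal to 0 near $R=0$ and to 1 for $R\ge cT_-/2$. Given localized functions $P_0=P$ and $P_1$, define

$$
F_j=\frac1c\int_\xi^\infty P_j\,d\xi',\qquad M_j=F_j\big|_{\xi=-\infty},\qquad B_j=F_j-\Theta M_j .
$$

Each $B_j$ is localized. Let $\Phi_j$ be given by (i) with boundary value $M_j$, and take

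$$
U=\sum_{j=0}^{1}\varepsilon^{2j+1}\left[\Theta(\xi)\,\Phi_j(\mathbf X,T)+\chi(R)\,B_j(\xi,T,\theta)\right]. \tag{B4}
$$

We sort the resulting terms into two classes, with the bounds also required of their time derivatives. A *front term* of order $\varepsilon^k$ is $O(\varepsilon^k(1+|\xi|)^{-l})$ for every $l$. An *interior term* of order $\varepsilon^k$ is $O(\varepsilon^k)$ and vanishes for $r>ct$. The ring has area $O(\varepsilon^{-4})$ and the disc has area $O(\varepsilon^{-6})$. The norms of such terms are therefore $O(\varepsilon^{k-2})$ and $O(\varepsilon^{k-3})$, respectively.

A derivative of $U$ of order $N\ge1$ is the sum of a front term of order $\varepsilon^{N+1}$ and an interior term of order $\varepsilon^{3N+1}$. A monomial of weight $k\ge5$ contains at least three derivatives. It is thus a front term of order $\varepsilon^k$ plus an interior term of order $\varepsilon^{11}$. The interior part of $\mathcal E_3$ vanishes exactly by (i), because $\Theta=0$ outside the cone.

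In the front part of $\mathcal E_3+\mathcal E_5+\mathcal E_7$, we substitute $R=cT+\varepsilon^2\xi$ and apply Taylor's theorem. The powers of $\xi$ that appear are absorbed by the rapid decay. The cutoff $\chi$ contributes less than any power of $\varepsilon$. The result is

$$
\varepsilon^5G_0+\varepsilon^7G_1+(\text{a front term of order }\varepsilon^9),
$$

with localized $G_0$ and $G_1$. Using $\partial_TM_j=(\partial_T+c\,\partial_R)\Phi_j$ on the cone, we find

$$
G_0=-2c\left[F_{0\xi T}+\frac{F_{0\xi}}{2T}+\alpha F_{0\xi\xi\xi\xi}-\frac{\beta c}{2}\left(F_{0\xi}^2\right)_\xi\right].
$$

Since $P=-cF_{0\xi}$, this is twice the left side of Eq. (12), and it vanishes.

The $j=1$ part of Eq. (B4) enters $G_1$ only through the linearization of this expression. Hence $G_1$ is twice the left side of Eq. (B3), plus a localized function determined by $B_0$ and $\Phi_0$. By (ii), we can choose $P_1$ so that $G_1=0$.

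Equation (B2) now gives

$$
\left\|\partial_t^j\mathcal N[u_a]\right\|\le C\varepsilon^7,\qquad j=0,1,2. \tag{B5}
$$

Since $u_2=0$, the approximate pressure $p_a=\partial_tu_a$ satisfies, uniformly,

$$
p_a=\varepsilon^2P+O(\varepsilon^4),\qquad \partial_t^jp_a=O(\varepsilon^3),\quad j=1,2,3. \tag{B6}
$$

### 3. Energy estimate

Let $t_0=T_0/\varepsilon^3$. Choose a smooth switch $\vartheta(t)$, equal to 0 for $t\le t_0-1$ and to 1 for $t\ge t_0$, and set $\mathcal R=-\vartheta\,\mathcal N[u_a]$. We seek $w$, vanishing for $t\le t_0-1$, such that

$$
\partial_t\left[(1-2bp_a)w_t-bw_t^2\right]+\mathcal Lw=\mathcal R. \tag{B7}
$$

Then $u=u_a+w$ solves the network equations for $t\ge t_0$. The switch ensures that the compatibility conditions at the junctions hold automatically.

Put $v=w_t$ and $\mu=1-2b(p_a+v)$, and let primes denote time derivatives. Time differentiation preserves the junction conditions. It gives $\mu\,\partial_t^{j+2}w+\mathcal L\,\partial_t^jw=\mathcal R_j$, where

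$$
\begin{aligned}
\mathcal R_0&=\mathcal R+2bp_a'v,\\
\mathcal R_1&=\mathcal R'+2b\left(2p_a'v'+p_a''v+v'^2\right),\\
\mathcal R_2&=\mathcal R''+2b\left(3p_a'v''+3p_a''v'+p_a'''v+3v'v''\right).
\end{aligned}
$$

Define

$$
E=\sum_{j=0}^{2}\left[\left\langle\mu\,\partial_t^{j+1}w,\ \partial_t^{j+1}w\right\rangle+\mathcal Q\left(\partial_t^jw\right)\right].
$$

While $1/2\le\mu\le3/2$, this energy controls the $L^2$ norms of $v$, $v'$, $v''$ and the $H^1$ norms of $v$, $v'$. There are only finitely many different tubes, so the one-dimensional Sobolev inequality gives

$$
\sup|v|+\sup|v'|\le CE^{1/2}.
$$

In particular, $|\mu'|\le C(\varepsilon^3+E^{1/2})$.

We multiply the $j$th equation by $\partial_t^{j+1}w$, integrate over the network, and sum over $j$. Equations (B5) and (B6) yield

$$
\frac{dE}{dt}\le C\left(\varepsilon^3+E^{1/2}\right)E+C\varepsilon^7E^{1/2}.
$$

Initially $E=0$. As long as $E^{1/2}\le\varepsilon^3$, Gronwall's inequality on an interval of length $O(\varepsilon^{-3})$ gives

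$$
E^{1/2}\le C\varepsilon^4 . \tag{B8}
$$

For small $\varepsilon$, this bound is strictly below $\varepsilon^3$ and keeps $\mu$ close to 1. By continuity, it holds up to $t=T_1/\varepsilon^3$.

To obtain existence, project the weak form of Eq. (B7) onto increasing finite-dimensional subspaces whose union is dense in the form domain of $\mathcal L$. The estimate above uses only time derivatives of $w$ as test functions, so it holds for each projected system. These ordinary differential equations therefore have solutions on the whole interval, all satisfying Eq. (B8).

A subsequence converges weakly in the norms controlled by $E$. By the Arzelà–Ascoli theorem, we may also assume that $v$ converges uniformly on each finite part of the network, which allows passage to the limit in $v^2$. The limit solves Eq. (B7) and satisfies Eq. (B8). The bounds on $v'$ and $v''$ make $w_{tt}$ continuous. The equation and its time derivative then give continuity of $w_{ss}$ and $w_{st}$ on each tube, so the solution is classical.

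Finally, $p-p_a=v=O(\varepsilon^4)$ uniformly. Together with Eq. (B6), this proves Eq. (15).

### 4. Existence of the profile

The function $T^{1/2}P$ obeys the KdV equation with nonlinear coefficient $\beta T^{-1/2}$. The usual $H^k$ energy estimates do not involve $\alpha$, and give a solution near $T_0$.

If $\alpha>0$, the standard continuation argument [17] also applies. The $L^2$ norm of $T^{1/2}P$ is conserved. The higher KdV invariants, evaluated with the coefficient $\beta T^{-1/2}$, change only through their explicit dependence on $T$, which occurs in their lower-order terms. They bound every $H^k$ norm inductively on compact subintervals of $T>0$. Rapid decay in $\xi$ and smoothness in $\theta$ follow as in (ii).
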